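\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Lap}{Lap}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\Eloc}{\mathcal E_{\mathrm{loc}}}
\newcommand{\Emass}{\mathcal E_{\mathrm{mass}}}

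\title{Sharp Wasserstein Rates for Private Synthetic Measures\\ in Every Intrinsic and Ambient Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax 1-Wasserstein error of $\eps$-differentially private synthetic data for $n$ points in $[0,1]^d$ whose covering numbers are at most $Ar^{-s}$. The upper and lower bounds agree up to universal constants for all $d\ge1$, $0<s\le d$, $A\ge2$, $\eps\le1$ and $\eps n\ge2$. For $s\ge2$ and $\eps n\ge Ad^2$, the error is $O((Ad/(\eps n))^{1/s})$, which improves a theorem of He \cite{he} by the factor $d^{3/2}\log^{1/s}(\eps n)$. At the critical dimension $s=1$, with $A$ and $d$ fixed, the rate is $\log^2(\eps n)/(\eps n)$ for $d\ge2$ and $\log^{3/2}(\eps n)/(\eps n)$ for $d=1$.

For $d\ge2$, one polynomial-time algorithm attains all these rates without knowing $A$ or $s$. Its error on an arbitrary data set is bounded by two integrals of the covering numbers of that data set.
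\end{abstract}

\section{Introduction}

Differential privacy limits what the output of an algorithm can reveal about any one input record \cite{dr}. A private synthetic data set is a convenient output, because it can be analyzed repeatedly at no further privacy cost. We measure its accuracy by the 1-Wasserstein distance to the empirical measure of the true data, which controls all Lipschitz statistics at once.

For arbitrary data in $[0,1]^d$ with $d\ge2$ fixed, the best possible error has order $(\eps n)^{-1/d}$ \cite{bsv,hvz}. This rate is too slow when $d$ is large, and several works replace $d$ in the exponent by an intrinsic dimension $s$ of the data \cite{donhauser,hsvz,he,zare}. Our starting point is the theorem of He \cite{he}. Let $N(X,r)$ be the least number of closed Euclidean balls of radius $r$ that cover the data set $X$, and suppose that
\begin{equation}\label{eq:class}
 N(X,r)\le Ar^{-s}\qquad\text{whenever }\Bigl(\frac A{\eps n}\Bigr)^{1/s}\le r\le1.
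\end{equation}
For $2<s\le d$, He shows that a randomly shifted PrivTree partition \cite{privtree} gives expected error at most
\begin{equation}\label{eq:he}
 C_s\,d^{3/2}\Bigl(\frac{Ad\log(\eps n)}{\eps n}\Bigr)^{1/s}.
\end{equation}
Zare Moayedi, Asadi, Yassaee and Aminian \cite{zare} obtain the rate $(\eps n)^{-1/s}$, without a logarithm, for integer $s\ge2$ when $d$ and $\eps$ are fixed. These results leave open the true cost of the ambient dimension, which matters most when $s\ll d$, and the sharp rates for small $s$. We settle both questions.

\subsection{Main results}

Throughout, $0<\eps\le1$ and $m:=\eps n\ge2$. We write $\Omega=[0,1]^d$, and $\mu_X$ is the empirical measure of $X$. The symbols $C$, $\lesssim$ and $\asymp$ involve only universal constants.

Our algorithm first releases a net of the data at every dyadic scale, and then releases masses on the tree formed by these nets. The nets are built greedily from balls. This avoids the dimension-dependent loss that occurs when a grid cuts through a cluster. The first step also does not divide the privacy budget among the scales in advance. Each record has its own budget, and it pays little at the scales where many other records are nearby. This avoids logarithmic losses.

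The two steps give two error terms. For a nonincreasing function $P:(0,\sqrt d]\to[1,\infty)$, set
\[
 \Eloc(P):=\int_0^{\sqrt d}\min\Bigl\{1,\frac{d\,P(r)}m\Bigr\}\,dr,
 \qquad
 \Emass(P):=\frac1m\biggl(\int_0^{\sqrt d}\sqrt{\frac{\min\{m,P(r)\}}{r}}\;dr\biggr)^2 .
\]
The first theorem makes no assumption on the data.

\begin{theorem}[Accuracy for every data set]\label{thm:upper}
There is an $\eps$-differentially private algorithm with expected running time $\mathrm{poly}(n,d)$ whose output $\widehat\nu$ is the empirical measure of $\lceil\eps n\rceil$ points in $\Omega$, and which satisfies
\[
 \E W_1(\mu_X,\widehat\nu)\lesssim \Eloc\bigl(N(X,\cdot)\bigr)+\Emass\bigl(N(X,\cdot)\bigr)
\]
for every data set $X$ of $n$ points in $\Omega$.
\end{theorem}

Let $\cR_{A,s}:=\inf_{\mathcal M}\sup_X\E W_1(\mu_X,\mathcal M(X))$. The infimum is over all $\eps$-differentially private mechanisms that output a probability measure on $\Omega$, and the supremum is over data sets of size $n$ satisfying \eqref{eq:class}. Combining \eqref{eq:class} with the covering numbers of the cube gives the function
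\[
 P_{A,s}(r):=\min\bigl\{A\max\{1,r^{-s}\},\ (\sqrt d/r)^d\bigr\}.
\]

\begin{theorem}[Minimax rate]\label{thm:minimax}
Let $A\ge2$ and $0<s\le d$. If $d\ge2$, then
\[
 \cR_{A,s}\asymp\Eloc(P_{A,s})+\Emass(P_{A,s}),
\]
and the algorithm of Theorem~\ref{thm:upper} attains this rate. If $d=1$, then
\[
 \cR_{A,s}\asymp\frac{\Lambda^{3/2}}m,\qquad \Lambda:=\min\Bigl\{\log_2m,\ \frac{\log_2A}{1-s}\Bigr\},
\]
where $\Lambda=\log_2m$ for $s=1$.
\end{theorem}

Evaluating the integrals gives explicit rates.

\begin{corollary}\label{cor:rates}
Let $d\ge2$, $A\ge1$ and $Ad\le m$. Under \eqref{eq:class}, the algorithm of Theorem~\ref{thm:upper} satisfies
\[
 \E W_1(\mu_X,\widehat\nu)\le C_s
 \begin{cases}
  \dfrac{Ad^{3/2}}m, & 0<s<1,\\[8pt]
  \dfrac Am\Bigl(d^{3/2}+d\log\dfrac mA+\log^2\dfrac mA\Bigr), & s=1,\\[8pt]
  \dfrac{Ad^{3/2}}m+\Bigl(\dfrac{Ad}m\Bigr)^{1/s}, & 1<s\le d.
 \end{cases}
\]
The constant $C_s$ depends only on $s$ and is universal for $s\ge2$. If $2\le A\le2^d$, then in each case $\cR_{A,s}$ is at least a universal constant times the expression after the brace.
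\end{corollary}

\paragraph{Discussion.}
\emph{Size of the improvement.} If $Ad>m$, then \eqref{eq:he} is no better than the trivial bound $\sqrt d$. Otherwise, for $s>2$, Corollary~\ref{cor:rates} improves \eqref{eq:he} by a factor of order at least $d\log^{1/s}m$. Once $m\ge Ad^2$, our bound is $C(Ad/m)^{1/s}$ and the factor is $d^{3/2}\log^{1/s}m$. The remaining factor $d^{1/s}$ cannot be removed.

\emph{Scope of the lower bounds.} The condition $A\ge2$ allows the data to contain two distant points. For $A<2$ all the data lie in one unit ball, and we claim only the upper bound. For $d\ge2$, we show that $\Eloc$ is necessary for general covering profiles, not only for power laws. We do not claim this for $\Emass$.

\emph{Time complexity.} We count real arithmetic operations and draws from standard distributions. The degree of the polynomial is universal but large, and we have not tried to reduce it.

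\paragraph{Comparison with existing results.}
The method of \cite{hsvz} has exponent $1/s$ for data on an affine subspace, and that of \cite{donhauser} has exponent $1/(s+1)$ for nonlinear supports. Apart from \cite{he}, the closest work is \cite{zare}, which uses the $\ell_\infty$ metric and integer $s$. When $s$ is known, its bounds are $(d/(s-1))^{2/s}m^{-1/s}$ for $s\ge2$ and $d^2m^{-1}\log^2m$ for $s=1$. The constants depend on packing numbers of full-dimensional neighborhoods of the data. Adapting to $s$ adds a term of order $\eps^{-1}d^2(\log d)\,m^{-(d+1)/(2d)}$, which dominates when $s=1$. The lower bound there has order $m^{-1/s}$, with no growth in $d$ and no logarithm. That algorithm runs in nearly linear time and is faster than ours. McMillan, Talwar and Zhou \cite{mtz} obtain bounds free of $d$ under approximate privacy by using a suitable generative model, and they note that some dependence on $d$ is needed without one. On the interval, the upper bound $m^{-1}\log^{3/2}m$ is due to \cite{bsv}; Theorem~\ref{thm:minimax} shows that it is sharp.

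Several of our tools come from other problems. Private greedy covering goes back to \cite{glmrt} and is used at multiple scales for clustering in \cite{jnn,cnx}. The passage from one-sided to pure privacy by subsampling is due to Ghazi, Kamath, Kumar, Manurangsi and Sealfon \cite{gkkms}, and budgets for individual records appear in \cite{fz}. Random projection followed by lattice search and private averaging is used in \cite{gkm}. Our allocation of noise to masses follows \cite{hvz}. Our logarithmic lower bounds adapt the idea of decoding a path in a tree from \cite{trees}. That idea recently gave tight bounds for continual counting in maximum error \cite{bdl,hl} and squared error \cite{hl}, and our lower bound on the interval is an $L^1$ analogue of the latter result.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:nets} constructs the private nets, and Section~\ref{sec:synthetic} uses them to prove Theorem~\ref{thm:upper}. Section~\ref{sec:lower} proves the lower bounds, Theorem~\ref{thm:minimax} for $d\ge2$, and Corollary~\ref{cor:rates}. Appendix~\ref{app:interval} treats $d=1$.

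\section{Preliminaries}\label{sec:prelim}

\subsection{Wasserstein distance}

We write $|\cdot|$ for the Euclidean norm and $B(x,r)$ for a closed ball. For probability measures on $\Omega$, the distance $W_1(\mu,\nu)$ is the minimum of $\int|x-y|\,d\pi(x,y)$ over couplings $\pi$ of $\mu$ and $\nu$. It equals the supremum of $\int f\,d(\mu-\nu)$ over $1$-Lipschitz functions $f$, and an optimal coupling can be chosen measurably in $(\mu,\nu)$ \cite[Chapter~5]{villani}. For $d=1$, it is the $L^1$ distance between the distribution functions.

\subsection{Differential privacy}

A data set is a finite multiset, whose elements we call records.

\begin{definition}
A mechanism $\mathcal M$ is $\eps$-differentially private if $\PP\{\mathcal M(X)\in E\}\le e^\eps\,\PP\{\mathcal M(X')\in E\}$ for every event $E$, whenever $X'$ arises from $X$ by adding or removing one record.
\end{definition}

As in \cite{he}, the number $n$ is a public parameter of the mechanism. Privacy holds for inputs of all sizes, and accuracy is measured on inputs of size $n$. We use three standard facts \cite{dr}. Privacy parameters add under adaptive composition. Adding independent Laplace noise $\Lap(1/\eps)$ to the counts of disjoint public sets is $\eps$-differentially private. Finally, \emph{group privacy} says that replacing $\kappa$ records changes the probability of any event by a factor of at most $e^{2\eps\kappa}$. Our lower bounds use only the last fact, so all our rates also hold when adjacency means replacing one record.

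\subsection{Scales and covering numbers}

Set
\[
 r_j:=\sqrt d\,2^{-j},\qquad J:=\lceil\log_2n\rceil .
\]
Splitting the integrals into dyadic intervals and using monotonicity gives, for $\theta\in\{1,1/4\}$,
\begin{equation}\label{eq:dyadic}
 \Eloc(P)\asymp\sum_{j\ge0}r_j\min\Bigl\{1,\frac{d\,P(\theta r_j)}m\Bigr\},
 \qquad
 \Emass(P)\asymp\frac1m\Bigl(\sum_{j\ge0}\sqrt{r_j\min\{m,P(\theta r_j)\}}\Bigr)^2 .
\end{equation}
Since $P\ge1$, we also have
\begin{equation}\label{eq:floor}
 r_J\le\sqrt d/n\le\sqrt d/m\le\Eloc(P).
\end{equation}
Dividing $\Omega$ into equal cubes gives $N(\Omega,r)\le\lceil\sqrt d/(2r)\rceil^d\le(\sqrt d/r)^d$ for $r\le\sqrt d$. In $\R^k$ we use the volume bound
\begin{equation}\label{eq:volume}
 \vol B(x,r)\le(2\pi e/k)^{k/2}r^k\le(5r/\sqrt k)^k .
\end{equation}

\section{Private multiscale nets}\label{sec:nets}

In this section the input is a data set $Z\subset\R^k$. Later it will be either $X$ or a random projection of $X$.

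Each sampled record starts with one unit of money. At each level a price rises from $1/T$ to $1$, where $T:=2^J$. Records that can afford the price vote for nearby centers, and a record pays only when a selected center serves it. At level $j$ and price $t$, a sampled record is \emph{active} if it was served at each of the levels $1,\dots,j-1$, has not yet been served at level $j$, and has balance at least $t$. Within one level, the set of active records can only shrink.

\begin{algorithm}[H]
\caption{Private nets by ascending prices}\label{alg:nets}
\begin{algorithmic}[1]
\Require Data set $Z\subset\R^k$ and a public point $o\in\R^k$
\State Set $\gamma\gets\eps/6$, $p\gets55^{-k}/2$ and $\cC_0\gets\{o\}$.
\State Form $S$ by keeping each record independently with probability $\gamma$. Give each kept record balance $1$.
\For{$j=1,\dots,J$}
 \State Set $\cC_j\gets\varnothing$ and $\Gamma_j\gets\{y\in(r_j/\sqrt k)\mathbb Z^k:\dist(y,\cC_{j-1})\le10r_j\}$.
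 \For{$t=1/T,2/T,\dots,1$}
  \For{$y\in\Gamma_j$ in lexicographic order}
   \State Let $a$ be the number of active records in $B(y,2r_j)$.
   \State Toss a coin with success probability $\min\{1,pe^{ta}/T\}$.
   \If{the toss succeeds}
    \State Add $y$ to $\cC_j$. Each active record in $B(y,4r_j)$ is served at level $j$ and pays $t$.
   \EndIf
  \EndFor
 \EndFor
\EndFor
\State \Return $\cC_0,\dots,\cC_J$.
\end{algorithmic}
\end{algorithm}

\subsection{Privacy and size}

Write $M_j:=|\cC_j|$. The subsampling step in the next proof is the argument of \cite{gkkms}.

\begin{proposition}\label{prop:privacy}
Algorithm~\ref{alg:nets} is $(\eps/3)$-differentially private. We have $|\Gamma_j|\le55^kM_{j-1}$, and if $Z$ has $n$ records, then
\[
 \E M_j\le2\min\{m,N(Z,r_j)\}\qquad(0\le j\le J).
\]
\end{proposition}

\begin{proof}
Fix the sample $S$, and let $\PP_S(\omega)$ be the probability of a complete sequence $\omega$ of coin outcomes. The sets $\Gamma_j$ are determined by $\omega$. The status and balance of a record at any moment are determined by its own location and the earlier outcomes.

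Add a record $z$ to $S$ and keep $\omega$ fixed. At each toss, $a$ increases by $0$ or $1$. The probability of a failure therefore does not increase. The probability of a success increases only if $z$ is active and lies in $B(y,2r_j)$. In that case it increases by a factor of at most $e^t$, and $z$ pays $t$. Since $z$ pays at most $1$ in total,
\[
 0\le\PP_{S\cup\{z\}}(\omega)\le e\,\PP_S(\omega).
\]
A record added to $Z$ enters the sample with probability $\gamma$. Averaging over $S$, it multiplies the probability of $\omega$ by a factor in $[1-\gamma,\,1+(e-1)\gamma]\subseteq[e^{-\eps/3},e^{\eps/3}]$. This proves privacy.

The cubes of side $r_j/\sqrt k$ centered at the lattice points in a ball of radius $10r_j$ lie in the concentric ball of radius $11r_j$. Hence \eqref{eq:volume} gives $|\Gamma_j|\le55^kM_{j-1}$.

For each success at level $j$ with $a>0$, choose an active record in $B(y,2r_j)$ as its witness. Every later witness at this level lies outside $B(y,4r_j)$. So the witnesses are more than $2r_j$ apart, and there are at most $\min\{|S|,N(Z,r_j)\}$ of them. Given the earlier levels, the expected number of successes with $a=0$ is at most $p|\Gamma_j|\le M_{j-1}/2$. Thus
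\[
 \E M_j\le\min\{m,N(Z,r_j)\}+\tfrac12\E M_{j-1}.
\]
The minimum is at least $1$ and nondecreasing in $j$, so the claim follows by induction.
\end{proof}

\subsection{Resolution error}

For $z\in\R^k$, let $K(z)$ be the largest $j\le J$ with $\dist(z,\cC_j)\le6r_j$, and put $K(z)=0$ if there is none.

\begin{theorem}[Resolution of the nets]\label{thm:resolution}
If $Z\subset B(o,r_0)$ has $n$ records, then
\[
 \E\,\frac1n\sum_{z\in Z}r_{K(z)}\le5r_J+C\sum_{j=1}^Jr_j\min\Bigl\{1,\frac{k\,N(Z,r_j)}m\Bigr\}.
\]
\end{theorem}

\begin{proof}
For each $j$, fix a partition of $Z$ into $N_j:=N(Z,r_j)$ groups, each contained in a ball of radius $r_j$. For $z\in S$ define $\tau_j(z)$ as follows. If $z$ is served at level $j$, it is the price paid. If $j$ is the first level at which $z$ is not served, it is the remaining balance. At later levels it is $0$. These numbers are multiples of $1/T$, and $\sum_j\tau_j(z)\le1$.

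\emph{Step 1: the prices paid by one group.} Fix a level $j$ and one of its groups $G$. Every point of $\R^k$ is within $r_j/2$ of the lattice, so we can fix a lattice point $y_G$ with $G\subset B(y_G,2r_j)$. Call the price $t$ a \emph{trial} if $y_G\in\Gamma_j$ and $G$ contains an active record when the coin for $y_G$ is tossed at this price. Let $q_t$ be the success probability of that coin. A successful trial leaves no active record in $G$, so at most one trial succeeds. Whether $t$ is a trial is known before the toss. Therefore
\[
 \E\sum_{t\text{ is a trial}}q_t\le1 .
\]

Let $a_t:=\#\{z\in G\cap S:\tau_j(z)>t\}$, and suppose that $a_t>0$. The records counted by $a_t$ remain active during all tosses at price $t$, and none of these tosses serves them. They lie within $4r_{j-1}=8r_j$ of $\cC_{j-1}$, because they were served at level $j-1$, or because $Z\subset B(o,r_0)$ if $j=1$. Hence $y_G\in\Gamma_j$, and $t$ is a trial that fails. It follows that almost surely $q_t<1$, and so $q_t\ge pe^{ta_t}/T$. Adding the prices with $a_t=0$, we obtain
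\[
 \E\,\frac1T\sum_te^{ta_t}\le1+\frac1p\le e^{6k}.
\]
Jensen's inequality gives $\E\,T^{-1}\sum_tta_t\le6k$. For a multiple $\tau$ of $1/T$ we have $2T^{-1}\sum_{t<\tau}t=\tau^2-\tau/T$. Summing over the groups, and also using $\tau_j\le1$, gives
\begin{equation}\label{eq:prices}
 \E\sum_{z\in S}\Bigl(\tau_j(z)^2-\frac{\tau_j(z)}T\Bigr)\le\min\{12kN_j,\gamma n\}.
\end{equation}

\emph{Step 2: sampled records.} Let $S_j\subseteq S$ consist of the records not served at level $j$. If $l$ is the first level with $z\in S_l$, then $\sum_{j\le l}\tau_j(z)=1$. By Cauchy--Schwarz,
\[
 1\le\Bigl(\sum_{j\le l}\frac1{r_j}\Bigr)\sum_{j\le l}r_j\tau_j(z)^2\le\frac2{r_l}\sum_jr_j\tau_j(z)^2 .
\]
Since $\sum_{j\ge l}r_j\le2r_l$, every $z\in S$ satisfies $\sum_jr_j\one\{z\in S_j\}\le4\sum_jr_j\tau_j(z)^2$. Also $\sum_jr_j\tau_j(z)/T\le r_1/T=r_J/2$. Now \eqref{eq:prices} yields
\begin{equation}\label{eq:sample}
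 \E\sum_{j=1}^Jr_j|S_j|\le2\gamma nr_J+4\sum_{j=1}^Jr_j\min\{12kN_j,\gamma n\}.
\end{equation}

\emph{Step 3: all records.} Let $G$ be a group of level $j$. If one of its records is served at level $j$, then all of $G$ lies within $6r_j$ of $\cC_j$. Otherwise $G\cap S=G\cap S_j$. In both cases
\[
 \gamma\,\#\{z\in G:K(z)<j\}\le2|G\cap S_j|+\bigl(\gamma|G|-2|G\cap S|\bigr)_+ .
\]
For a binomial variable $Y$ with mean $u>0$, we have $(u-2Y)_+\le(u-Y)^2/u$, and hence $\E(u-2Y)_+\le\min\{1,u\}$. Summing over the groups gives
\[
 \gamma\,\E\,\#\{z\in Z:K(z)<j\}\le2\E|S_j|+\min\{N_j,\gamma n\}.
\]
Finally, $r_{K(z)}=r_J+\sum_{j=1}^Jr_j\one\{K(z)<j\}$. Combining this identity with the last display, \eqref{eq:sample} and $\gamma n=m/6$ proves the theorem.
\end{proof}

\section{From nets to synthetic data}\label{sec:synthetic}

\subsection{Dimension reduction and the net tree}

The running time of Algorithm~\ref{alg:nets} is exponential in $k$, so we apply it with $k=O(\log n)$. We use the Gaussian form of the Johnson--Lindenstrauss lemma \cite{jl,im}. There is a universal integer $C_0\ge1$ such that, for any fixed set of at most $n+1$ points in $\R^d$, a suitably scaled Gaussian matrix $\Phi$ with $C_0J$ rows satisfies
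\begin{equation}\label{eq:jl}
 |x-x'|\le|\Phi x-\Phi x'|\le2|x-x'|
\end{equation}
for all pairs in the set, with probability at least $1-1/n$.

If $d>C_0J$, we draw such a matrix and set $k=C_0J$. Otherwise we take $\Phi=I$ and $k=d$. Let $x_0$ be the center of $\Omega$, and run Algorithm~\ref{alg:nets} on $Z=\Phi X$ with $o=\Phi x_0$. Call $\Phi$ \emph{good} if \eqref{eq:jl} holds on $X\cup\{x_0\}$. In that case
\begin{equation}\label{eq:good}
 Z\subset B(o,r_0)\qquad\text{and}\qquad N(Z,r)\le N(X,r/4),
\end{equation}
since the records in a ball of radius $r/4$ are mapped to a set of diameter at most $r$.

The \emph{net tree} has one node of depth $j$ for each point of $\cC_j$. For such a node $v$, put $r_v:=r_j$. If $j\ge1$, its parent $v^-$ is a point of $\cC_{j-1}$ within distance $10r_j$, chosen by a fixed rule. Abbreviate $K(\Phi x)$ to $K(x)$, and assign the record $x$ to the node $v(x)\in\cC_{K(x)}$ nearest to $\Phi x$, breaking ties by a fixed rule. This assignment depends only on $x$, $\Phi$ and the released nets.

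Let $X_v$ consist of the records assigned to $v$ or its descendants, and let $n_v:=|X_v|$. The sets $X_v$ of one depth are disjoint. If $\Phi$ is good and $x\in X_v$, then $|\Phi x-v|\le6r_{K(x)}+10(r_v-r_{K(x)})\le10r_v$. Therefore
\begin{equation}\label{eq:diam}
 \diam X_v\le20r_v .
\end{equation}

\subsection{Private representatives}

Next we give each node a position in the original space. Records again pay little at nodes that contain many other records.

\begin{proposition}\label{prop:lift}
Given $\Phi$ and the net tree, there is an $(\eps/3)$-differentially private choice of points $y_v\in\Omega$ such that $|y_v-y_{v^-}|\le80r_v$ for every non-root node $v$. If $\Phi$ is good, then
\[
 \E\,\frac1n\sum_{x\in X}|x-y_{v(x)}|\lesssim\frac1n\sum_{x\in X}r_{K(x)}+\sum_{j=1}^Jr_j\min\Bigl\{1,\frac{dM_j}m\Bigr\}.
\]
\end{proposition}

\begin{proof}
It suffices to find such points in $\R^d$, because projection onto $\Omega$ fixes the records and does not increase distances. If $\Phi=I$, take $y_v=v$. So assume that $d>C_0J\ge J$.

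\emph{Construction.} For each non-root node, release $\widetilde n_v:=\max\{1,n_v+\Lap(6J/\eps)\}$, and set
\[
 \eta_v:=32d/\widetilde n_v,\qquad R_v:=80r_v .
\]
Call $v$ \emph{funded} if the sum of $\eta_u$ over $v$ and its non-root ancestors $u$ is at most $\eps/6$. Independently draw $\xi_v\in\R^d$ with density proportional to $\exp(-\eta_v|\xi|/R_v)$, as in \cite{ht}. Let $[\,\cdot\,]_R$ denote projection onto $B(0,R)$. Place the root at $x_0$ and proceed downward. If $v$ is not funded, set $y_v=y_{v^-}$. If it is funded, set
\[
 \sigma_v:=\sum_{x\in X_v}[x-y_{v^-}]_{R_v}+\xi_v,\qquad y_v:=y_{v^-}+[\sigma_v/\widetilde n_v]_{R_v}.
\]
In both cases $|y_v-y_{v^-}|\le80r_v$.

\emph{Privacy.} A record contributes to at most $J$ counts, so the counts are $(\eps/6)$-differentially private. Given the counts, write the joint density of the $\sigma_v$ as a product of conditional densities from the root downward. Adding or removing a record affects only the factors at the funded nodes on its path, each by a factor of at most $e^{\eta_v}$. The product of these factors is at most $e^{\eps/6}$.

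\emph{Accuracy.} Call a non-root node with $n_v\ge1$ \emph{accurate} if $|\widetilde n_v-n_v|\le n_v/9$ and $|\xi_v|\le4dR_v/\eta_v$. The variable $\eta_v|\xi_v|/R_v$ has the Gamma distribution with shape $d$ and scale $1$. By Markov's inequality for its exponential moment of order $1/2$, it exceeds $4d$ with probability at most $2^de^{-2d}\le2^{-d}\le1/n$. Hence
\begin{equation}\label{eq:inaccurate}
 n_v\,\PP\{v\text{ is not accurate}\}\le\min\bigl\{n_v,\ n_ve^{-\eps n_v/(54J)}+1\bigr\}\le\min\{n_v,55d/\eps\}.
\end{equation}

The inclusion $X_v\subset B(y_v,40r_v)$ holds at the root. We claim that it passes from $v^-$ to every funded and accurate child $v$. Since $40r_{v^-}=R_v$, no summand in $\sigma_v$ is clipped, and the mean $\bar x$ of $X_v$ satisfies $|\bar x-y_{v^-}|\le R_v$. Accuracy gives $|n_v/\widetilde n_v-1|\le1/8$ and $|\xi_v|/\widetilde n_v\le R_v/8$. Thus $|y_v-\bar x|\le R_v/4=20r_v$, and \eqref{eq:diam} proves the claim.

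Fix a record $x$, and let $v_1,\dots,v_{K(x)}$ be the non-root nodes on its path. If they are all funded and accurate, then $|x-y_{v(x)}|\le40r_{K(x)}$. Otherwise let $v_l$ be the first exception. Then
\[
 |x-y_{v(x)}|\le40r_{l-1}+\sum_{j\ge l}80r_j\le240r_l .
\]
If $v_l$ is accurate, then it is not funded, so $\sum_{j\le l}\eta_{v_j}>\eps/6$. Moreover $\eta_{v_j}\le36d/n_{v_j}$ for $j\le l$. In this case $r_l\le\sum_{j\le l}r_j\min\{1,216d/(\eps n_{v_j})\}$. Summing over the records gives
\[
 \sum_x|x-y_{v(x)}|\le40\sum_xr_{K(x)}+240\sum_vr_v\Bigl(n_v\one\{v\text{ is not accurate}\}+\min\{n_v,216d/\eps\}\Bigr),
\]
where $v$ ranges over non-root nodes with $n_v\ge1$. Take expectations and apply \eqref{eq:inaccurate}. The result follows because the $M_j$ counts at depth $j$ have sum at most $n$.
\end{proof}

\subsection{Private masses}

\begin{proposition}\label{prop:mass}
Given $\Phi$, the net tree and the points $y_v$, there is an $(\eps/3)$-differentially private empirical measure $\widehat\nu$ of $\lceil m\rceil$ points such that
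\[
 \E W_1\Bigl(\frac1n\sum_{x\in X}\delta_{y_{v(x)}},\widehat\nu\Bigr)\lesssim\frac{\Sigma^2}m,
 \qquad\Sigma:=\sum_{j=1}^J\sqrt{r_jM_j}.
\]
\end{proposition}

\begin{proof}
We may assume that the tree has a non-root node. Let $\eps_j:=\eps\sqrt{r_jM_j}/(3\Sigma)$. For each node of depth $j\ge1$, release $\widehat n_v:=n_v+\Lap(1/\eps_j)$. This is $(\eps/3)$-differentially private because $\sum_j\eps_j=\eps/3$.

For a probability vector $\lambda$ on the nodes, let $\lambda[v]$ be the mass of the subtree rooted at $v$. Among the vectors whose entries are multiples of $1/\lceil m\rceil$, let $\widehat\lambda$ minimize
\[
 D(\lambda):=\sum_{v\ne\mathrm{root}}r_v\bigl|\lambda[v]-\widehat n_v/n\bigr|.
\]
Output $\widehat\nu:=\sum_v\widehat\lambda_v\delta_{y_v}$.

Write $\|\lambda-\lambda'\|:=\sum_{v\ne\mathrm{root}}r_v|\lambda[v]-\lambda'[v]|$. For a $1$-Lipschitz function $f$, summation by parts gives
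\[
 \sum_v(\lambda_v-\lambda'_v)f(y_v)=\sum_{v\ne\mathrm{root}}(\lambda[v]-\lambda'[v])\bigl(f(y_v)-f(y_{v^-})\bigr)\le80\|\lambda-\lambda'\|.
\]
So it suffices to bound $\E\|\widehat\lambda-\lambda^*\|$, where $\lambda^*$ is the true vector, with $\lambda^*[v]=n_v/n$. List the nodes in depth-first order and round the partial sums of $\lambda^*$ down to multiples of $1/\lceil m\rceil$. This defines a feasible vector $\lambda'$. Each subtree is an interval of the list, so $\|\lambda'-\lambda^*\|\le\sum_jr_jM_j/m\le\Sigma^2/m$. By minimality,
\[
 \|\widehat\lambda-\lambda^*\|\le D(\lambda')+D(\lambda^*)\le\|\lambda'-\lambda^*\|+2D(\lambda^*).
\]
Finally, $\E D(\lambda^*)=\sum_{j:M_j>0}r_jM_j/(n\eps_j)=3\Sigma^2/m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The algorithm draws $\Phi$, runs Algorithm~\ref{alg:nets}, and applies Propositions~\ref{prop:lift} and~\ref{prop:mass}. It is $\eps$-differentially private for every $\Phi$ by composition.

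The event that $\Phi$ is not good contributes at most $\sqrt d/n$ to the expected error. Condition on a good $\Phi$, and put $N_j':=N(X,r_j/4)$. By Proposition~\ref{prop:privacy} and \eqref{eq:good}, we have $\E M_j\le2\min\{m,N_j'\}$. Theorem~\ref{thm:resolution}, Proposition~\ref{prop:lift}, the inequality $k\le d$ and concavity give
\[
 \E\,\frac1n\sum_x|x-y_{v(x)}|\lesssim r_J+\sum_{j=1}^Jr_j\min\Bigl\{1,\frac{dN_j'}m\Bigr\}.
\]
By Minkowski's inequality,
\[
 \E\Sigma^2\le\Bigl(\sum_j\sqrt{r_j\E M_j}\Bigr)^2\le2\Bigl(\sum_j\sqrt{r_j\min\{m,N_j'\}}\Bigr)^2 .
\]
The error bound follows from the triangle inequality, Proposition~\ref{prop:mass}, \eqref{eq:dyadic} and \eqref{eq:floor}.

For the running time, note that $T\le2n$ and $55^k=n^{O(1)}$. The lattice points of a ball can be listed one coordinate at a time in polynomial time per point, since rounding the remaining coordinates of the center tests whether a prefix can be completed. This listing also supplies the parents. Sorting costs an additional factor of order $\log(2+|\Gamma_j|)\lesssim kJ$. The vector $\widehat\lambda$ is found by dynamic programming over the mass of each subtree, with $O(m^2)$ operations per node. So the total time is $\mathrm{poly}(n,d)$ times the number of nodes, whose expectation is at most $1+2Jm$ for every $\Phi$.
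\end{proof}

\section{Minimax lower bounds}\label{sec:lower}

A \emph{profile} is a nonincreasing function $P:(0,\sqrt d]\to[1,\infty)$ with $P(\sqrt d)=1$ and $P(r/2)\le2^dP(r)$. A data set of size $n$ is \emph{admissible} if $N(X,r)\le\max\{2,P(r)\}$ for all $r\le\sqrt d$. By monotonicity, it is enough that
\begin{equation}\label{eq:admissible}
 N(X,r_{j+1})\le\max\{2,P(r_j)\}\qquad\text{for all }j\ge0.
\end{equation}
Let $\cR(P)$ be the minimax risk over admissible data sets. The function $P_{A,s}$ is a profile, and $\cR_{A,s}\ge\cR(P_{A,s})$ when $A\ge2$.

In each proof below, $X$ is a random data set and $\nu$ is the output of an arbitrary $\eps$-differentially private mechanism on $X$. Given integers $1=F_0\le F_1\le\cdots$ with $F_{j+1}\le2^dF_j$, we can choose nested sets $\Omega=U_0\supseteq U_1\supseteq\cdots$ such that $U_j$ is a union of $F_j$ closed dyadic cubes of side $2^{-j}$. We call these sets a \emph{skeleton}. They satisfy $N(U_j,r_{j+1})\le F_j$.

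\subsection{The cost of unknown locations}

An atom made of about $d/\eps$ records cannot be located to within a small constant fraction of the diameter of a cube known to contain it. We hide such atoms at all scales simultaneously.

\begin{proposition}\label{prop:lower-loc}
For $d\ge2$ and every profile $P$, we have $\cR(P)\gtrsim\Eloc(P)$.
\end{proposition}

\begin{proof}
Let $\kappa:=\min\{n,\lceil d/\eps\rceil\}$, so that $\eps\kappa\le2d$. Let $F_j$ be the largest power of two not exceeding
\[
 \max\bigl\{1,\tfrac13\min\{P(r_j),n/\kappa\}\bigr\},
\]
and take a corresponding skeleton. Let $I$ be the finite set consisting of $0$ and all $j$ with $F_j>F_{j-1}$. For each $j\in I$ and each cube of $U_j$, independently draw a uniform point in the cube and place $\kappa$ records there. We call it an atom of level $j$. Almost surely the atoms are distinct.

There are at most $2F_j-1$ atoms of level at most $j$, so at most $n$ records are used. Put the remaining records at a fixed point of $\bigcap_jU_j$. These records and all atoms of level greater than $j$ lie in $U_j$. Therefore
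\begin{equation}\label{eq:hard-cover}
 N(X,r_{j+1})\le3F_j-1\le\max\{2,P(r_j)\},
\end{equation}
and $X$ is admissible.

Let $\pi$ be an optimal coupling of $\mu_X$ and $\nu$. For $j\in I$, put $\rho_j:=r_{j+23}$ and
\[
 \Delta_j:=\frac{2n}\kappa\,\pi\{|x-y|>\rho_j\},\qquad
 H_j:=\Bigl\{z\in\Omega:\nu(B(z,\rho_j))\ge\frac\kappa{2n}\Bigr\}.
\]
An atom outside $H_j$ sends mass at least $\kappa/(2n)$ farther than $\rho_j$. So at most $\Delta_j$ atoms lie outside $H_j$.

We next bound the volume of $H_j$. Among its points at distance more than $2\rho_j$ from $X$, take a maximal subset with pairwise distances greater than $2\rho_j$. The balls of radius $\rho_j$ around these points are disjoint, and each receives mass at least $\kappa/(2n)$ from farther than $\rho_j$. So the subset has at most $\Delta_j$ points. Hence $H_j$ is covered by at most $N(X,\rho_j)+\Delta_j$ balls of radius $3\rho_j$. By \eqref{eq:volume} and \eqref{eq:hard-cover},
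\[
 \vol H_j\le(3F_{j+22}+\Delta_j)\,(15\cdot2^{-j-23})^d .
\]

Let $z$ be the atom of level $j$ drawn in the cube $Q$. Let $H_j'$ be the set obtained when $z$ is replaced in the input by an independent copy. Then $H_j'$ is independent of $z$ and has the same law as $H_j$. Group privacy gives
\[
 \PP\{z\in H_j\}\le e^{4d}\,\PP\{z\in H_j'\}=e^{4d}2^{jd}\,\E\vol(H_j\cap Q).
\]
Sum over the $F_j$ cubes. Since $15e^4<2^{10}$ and $d\ge2$, we obtain
\[
 F_j-\E\Delta_j\le2^{-26}(3F_{j+22}+\E\Delta_j)\qquad(j\in I).
\]

Let $\Theta:=\sum_{j\ge0}r_jF_j<\infty$. The sequence $F_j$ changes only at indices in $I$, so $\sum_{j\in I}r_jF_j\ge\Theta/2$. Also $\sum_jr_jF_{j+22}\le2^{22}\Theta$. Multiplying the last display by $r_j$ and summing over $I$ gives
\[
 \frac\Theta2\le\frac3{16}\Theta+2\sum_{j\in I}r_j\E\Delta_j .
\]
Since $\sum_j\rho_j\one\{u>\rho_j\}\le2u$ for $u\ge0$, we have $\sum_{j\in I}r_j\Delta_j\le2^{25}(n/\kappa)W_1(\mu_X,\nu)$. Thus $\E W_1(\mu_X,\nu)\gtrsim\kappa\Theta/n$. Finally, $\kappa F_j/n\ge\frac16\min\{1,dP(r_j)/m\}$, and \eqref{eq:dyadic} completes the proof.
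\end{proof}

\subsection{The cost of unknown masses}

If the masses were accurate at most depths of a tree, an observer could recover most of the path to a hidden atom. This is the idea behind the decoders in \cite{trees,bdl,hl}. We need a form that applies to errors averaged over the nodes.

Let $b\in\{2,4\}$, let $L\ge20$ be an integer, and put $\kappa:=\lfloor L/(20\eps)\rfloor\ge L/(40\eps)$. Consider a forest of $M$ complete $b$-ary trees of depth $L$, whose $V:=Mb^L$ leaves are distinct points of $\Omega$, and assume that $\kappa V\le n$. Identify each node with the set of leaves below it. For each non-root node $Q$, let $\phi_Q$ be a bounded measurable function that vanishes on the leaves outside $Q$ and is at least $1$ on at least $7/8$ of the leaves in $Q$.

Draw independent uniform leaves $z_1,\dots,z_V$. Form $X$ from $\kappa$ copies of each, together with $n-\kappa V$ copies of a fixed leaf. Call $Q$ \emph{wrong} if $|\int\phi_Q\,d(\nu-\mu_X)|\ge\kappa/(2n)$, and let $\beta_l$ be the expected fraction of wrong nodes at depth $l$.

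\begin{lemma}[Decoding a path]\label{lem:decode}
In this setting, $\sum_{l=1}^L\beta_l\ge L/512$.
\end{lemma}

\begin{proof}
Let $Y:=(\nu,z_2,\dots,z_V)$. By group privacy, the conditional laws of $Y$ given two values of $z_1$ have likelihood ratio at most $e^{2\eps\kappa}$. So their mutual information, in nats, satisfies
\begin{equation}\label{eq:information}
 \mathrm I(z_1;Y)\le2\eps\kappa\le L/10 .
\end{equation}

Let $Q_l$ be the depth-$l$ ancestor of $z_1$. For every non-root node $Q$, the number
\[
 g(Q):=\int\phi_Q\,d(\nu-\mu_X)+\frac\kappa n\phi_Q(z_1)
\]
is a function of $Y$, because the contribution of $z_1$ cancels. Given $Y$ and $Q_{l-1}$, guess that $Q_l$ is a child of $Q_{l-1}$ maximizing $g$. The guess is correct if $\phi_{Q_l}(z_1)\ge1$ and $Q_{l-1}$ has no wrong child. The first condition fails with probability at most $1/8$.

For the second, let $E$ be the set of leaves whose depth-$(l-1)$ ancestor has a wrong child. Then $\E|E|\le b\beta_lV$. Let $c_z:=\#\{i:z_i=z\}$, so that $\E c_z^2\le2$. The set $E$ is determined by the multiset $X$ and the output $\nu$. By symmetry among the $z_i$ and Cauchy--Schwarz,
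\[
 \PP\{z_1\in E\}=\frac1V\,\E\sum_{z\in E}c_z\le\frac1V\sqrt{b\beta_lV\cdot2V}\le\sqrt{8\beta_l}.
\]
Thus the guess is incorrect with probability $p_l\le1/8+\sqrt{8\beta_l}$.

If the lemma were false, concavity would give $L^{-1}\sum_lp_l\le1/4$. The function
\[
 \psi(p):=\log b+p\log p+(1-p)\log(1-p)-p\log(b-1)
\]
is convex, decreases on $[0,1/2]$, and satisfies $\psi(1/4)>1/8$ for $b\in\{2,4\}$. The chain rule and Fano's inequality \cite{ct} would then give
\[
 \mathrm I(z_1;Y)\ge\sum_{l=1}^L\mathrm I(Q_l;Y\mid Q_{l-1})\ge\sum_{l=1}^L\psi(p_l)>L/8,
\]
contradicting \eqref{eq:information}.
\end{proof}

We apply the lemma to copies of a planar Cantor set of dimension one. Its gaps make the transport costs at different scales add up. For a profile $P$, write
\[
 w_j:=r_j\min\{m,P(r_j)\}\qquad(j\ge0).
\]

\begin{proposition}\label{prop:lower-mass}
Let $d\ge2$. If $w_j\ge w>0$ for $\ell$ consecutive indices $j$, then $\cR(P)\gtrsim w\ell^2/m$.
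\end{proposition}

\begin{proof}
Let the indices be $i_0\le j<i_0+\ell$. Put $i:=i_0+\lfloor\ell/2\rfloor$ and $L:=\lfloor\ell/7\rfloor$, so that $i+3L<i_0+\ell$. If $L<20$, then $w\ell^2\lesssim w_{i_0}\lesssim m\Eloc(P)$. If $w<2r_i$, then $w\ell^2\lesssim\sqrt d\,2^{-\ell/2}\ell^2\lesssim m\Eloc(P)$ by \eqref{eq:floor}. Proposition~\ref{prop:lower-loc} covers both cases. So assume that $L\ge20$ and $M:=\lfloor w/(2r_i)\rfloor\ge1$. Then $Mr_i\ge w/4$ and
\begin{equation}\label{eq:window}
 2^{t+1}M\le w/r_{i+t}\le\min\{m,P(r_{i+t})\}\qquad(0\le t\le3L).
\end{equation}

\emph{The forest.} Take a skeleton in which $F_j$ is the largest power of two not exceeding $P(r_j)$. Then $F_i\ge M$. In each cube of $U_i$, keep the subcube of side $2^{-i-1}$ at its lowest corner. By \eqref{eq:volume}, a ball of radius $r_i/10$ has no more volume than one such subcube. Hence a maximal $(r_i/10)$-separated subset of their union contains $M$ points $x_1,\dots,x_M$.

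Split the coordinates into two blocks, each of size at least $d/3$, and let $u_1,u_2$ be the indicator vectors of the blocks. The leaves are the points
\[
 x_a+2^{-i-5}\sum_{l=1}^L3\cdot4^{-l}v_l,\qquad1\le a\le M,\quad v_l\in\{0,u_1,u_2,u_1+u_2\}.
\]
They lie in $U_i$. A node of depth $l$ is specified by $(a,v_1,\dots,v_l)$. With $\rho_l:=4^{-l}r_i/64$, it has diameter at most $2\rho_l$.

Distinct nodes of depth $l$ are at distance at least $2\rho_l$. Indeed, in one tree, their points differ by at least $2^{-i-5}\cdot2\cdot4^{-l}$ in every coordinate of some block. In different trees, the distance is at least $r_i/10-r_i/16\ge r_i/32$.

\emph{Admissibility.} Let $X$ be supported on the leaves. For $j\le i$, we have $N(X,r_{j+1})\le F_j\le P(r_j)$. For $j>i$, let $l=\min\{L,\lfloor(j-i)/2\rfloor\}$. The nodes of depth $l$ are singletons or have diameter at most $r_j/16$. So \eqref{eq:window} gives $N(X,r_{j+1})\le M4^l\le P(r_{i+2l})\le P(r_j)$. This verifies \eqref{eq:admissible}. By \eqref{eq:window} we also have $\kappa V\le M8^L/\eps\le n$.

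\emph{Transport cost.} For $Q$ of depth $l$, let $\phi_Q:=\one\{\dist(\cdot,Q)<\rho_l\}$. At each depth these are indicators of disjoint sets, and Lemma~\ref{lem:decode} applies with $b=4$. For every leaf $x$ and every $y\in\Omega$,
\[
 \sum_{l=1}^L\rho_l\sum_{Q\text{ of depth }l}|\phi_Q(x)-\phi_Q(y)|\le2\sum_{l=1}^L\rho_l\one\{|x-y|\ge\rho_l\}\le3|x-y|.
\]
Integrating against an optimal coupling and taking expectations gives
\[
 3\,\E W_1(\mu_X,\nu)\ge\sum_{l=1}^L\rho_l\,M4^l\beta_l\,\frac\kappa{2n}
 =\frac{Mr_i\kappa}{128n}\sum_{l=1}^L\beta_l\gtrsim\frac{w\ell^2}m .\qedhere
\]
\end{proof}

\subsection{Matching the bounds}

\begin{proof}[Proof of Theorem~\ref{thm:minimax} for $d\ge2$]
Let $P=P_{A,s}$. Below the cutoff in \eqref{eq:class} we have $Ar^{-s}\ge m$. Hence, for any $A\ge1$, every $X$ satisfying \eqref{eq:class} has
\begin{equation}\label{eq:dominated}
 \min\{m,N(X,r)\}\le\min\{m,P(r)\}\qquad(0<r\le\sqrt d).
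\end{equation}
Both error functionals are monotone and depend only on the truncation of their argument at $m$. So Theorem~\ref{thm:upper} gives the upper bound.

By Proposition~\ref{prop:lower-loc}, it remains to show that $\Emass(P)\lesssim\cR(P)$. Here
\[
 w_j=r_j\min\bigl\{m,\ 2^{jd},\ \max\{A,Ar_j^{-s}\}\bigr\}.
\]
The logarithms of $m$, $2^{jd}$, $A$ and $Ar_j^{-s}$ are affine in $j$, so any two coincide or cross at most once. Thus the nonnegative integers split into at most seven intervals, on each of which $w_j$ is a geometric progression. On the unbounded interval it decreases, because $w_j\le mr_j$.

Fix one interval. Let $w^*$ be its largest term, and let $\ell$ be the number of its terms that are at least $w^*/2$. These terms are consecutive. Moving away from the largest term, the progression drops by a factor of at least $2$ every $\ell$ steps. The sum of $\sqrt{w_j}$ over the interval is therefore at most
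\[
 \ell\sqrt{w^*}\sum_{t\ge0}2^{-t/2}\le4\ell\sqrt{w^*}\lesssim\sqrt{m\,\cR(P)},
\]
by Proposition~\ref{prop:lower-mass}. Summing over the intervals and using \eqref{eq:dyadic} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rates}]
Let $\bar P(r):=A\max\{1,r^{-s}\}\ge P_{A,s}(r)$. Put $a:=(Ad/m)^{1/s}$ and $a':=(A/m)^{1/s}$, so that $a'\le a\le1$. Direct integration gives
\begin{align*}
 \Eloc(\bar P)&=a+\frac{Ad}m\Bigl(\int_a^1r^{-s}\,dr+\sqrt d-1\Bigr),\\
 \Emass(\bar P)^{1/2}&=2\sqrt{a'}+\sqrt{\frac Am}\Bigl(\int_{a'}^1r^{-(s+1)/2}\,dr+2d^{1/4}-2\Bigr).
\end{align*}
For $s<1$, both integrals are at most $2/(1-s)$, and $a\le Ad/m$. For $s=1$, they equal $\log(m/A)-\log d$ and $\log(m/A)$, and $\log d\le\sqrt d$. For $s>1$, their contributions to the right-hand sides are at most $a/(s-1)$ and $2\sqrt{a'}/(s-1)$. In each case $\Eloc(\bar P)+\Emass(\bar P)$ lies between a universal constant and $C_s$ times the stated expression. The upper bound now follows from Theorem~\ref{thm:upper} and \eqref{eq:dominated}.

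Suppose that $2\le A\le2^d$. For $r\le1$ we have $(\sqrt d/r)^d\ge d^{d/2}r^{-s}\ge2^{d-1}r^{-s}$, and for $r\le\sqrt d/2$ we have $(\sqrt d/r)^d\ge2^d$. So $P_{A,s}\ge\bar P/2$ on $(0,\sqrt d/2]$. The integrands defining $\Eloc$ and $\Emass$ are nonincreasing, so this interval carries at least half of each integral. Theorem~\ref{thm:minimax} then gives the lower bound.
\end{proof}

\appendix

\section{The unit interval}\label{app:interval}

This appendix proves Theorem~\ref{thm:minimax} for $d=1$. On the line, the errors at different scales can cancel, which lowers the power of the logarithm. Here $r_j=2^{-j}$, and the profile $P_{A,s}$ has $w_j=\min\{1,A2^{-(1-s)j},m2^{-j}\}$. Summing geometric series, once with each of the last two terms, and using $A,m\ge2$ gives
\begin{equation}\label{eq:lambda}
 1\le\sum_{j\ge0}w_j\le\sum_{j\ge0}w_j^{1/3}\lesssim\Lambda .
\end{equation}

\begin{proof}[Proof of the upper bound]
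We run the binary tree mechanism \cite{dnpr,css} on a tree selected by Algorithm~\ref{alg:nets}, with $Z=X$ and $o=1/2$. For $0\le j<J$, split a dyadic interval of length $r_j$ if it lies within distance $10r_j$ of $\cC_j$. An interval of length $r_j$ within $10r_j$ of $\cC_j$ is within $10r_{j-1}$ of $\cC_{j-1}$, so all its proper ancestors are split. We thus obtain a binary tree, and each record $x$ lies in a leaf of length at most $r_{K(x)}$.

Move each record to the right endpoint of its leaf, and let $F$ be the distribution function of the result. By Theorem~\ref{thm:resolution}, \eqref{eq:dominated} and \eqref{eq:lambda}, this move has expected cost $O(\Lambda/m)$.

Let $h_j$ be the total length of the nodes of depth $j\ge1$. Then $h_j\le22r_{j-1}M_{j-1}$, so $\E h_j\le44w_{j-1}$. Put $H:=\sum_jh_j^{1/3}$ and $\eps_j:=\eps h_j^{1/3}/(3H)$, and add independent $\Lap(1/\eps_j)$ noise to the counts at depth $j$. The whole procedure is $\eps$-differentially private.

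For $t$ in the interior of a leaf, $nF(t)$ is the sum of the counts of the left siblings of the nodes on the path to that leaf. Define $\widetilde F(t)$ in the same way from the noisy counts. It involves at most one noise variable for each depth on the path. Conditional on the tree,
\[
 \E\|\widetilde F-F\|_1\le\bigl(\E\|\widetilde F-F\|_2^2\bigr)^{1/2}\le\frac1n\Bigl(\sum_{j:h_j>0}\frac{2h_j}{\eps_j^2}\Bigr)^{1/2}=\frac{\sqrt{18}\,H^{3/2}}m .
\]
Output a probability measure on the leaf endpoints whose distribution function is closest to $\widetilde F$ in $L^1$. This at most doubles the last error. By Minkowski's inequality in $L^3$ and \eqref{eq:lambda},
\[
 \E H^{3/2}\le(\E H^3)^{1/2}\le\Bigl(\sum_j(\E h_j)^{1/3}\Bigr)^{3/2}\lesssim\Lambda^{3/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound]
Let $L:=\lfloor\Lambda/2\rfloor$. Suppose first that $L<20$. Compare the data set with all records at $0$ to the one with $\lceil1/\eps\rceil$ of them moved to $1$. Both satisfy \eqref{eq:class}. Their empirical measures are at distance at least $1/m$, and their output laws have likelihood ratio at most $e^4$. The triangle inequality gives $\cR_{A,s}\gtrsim1/m\gtrsim\Lambda^{3/2}/m$.

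Now let $L\ge20$. We apply Lemma~\ref{lem:decode} to the single binary tree of dyadic intervals, whose leaves are the midpoints of the intervals of length $2^{-L}$. We have $\kappa V\le4^L/\eps\le n$. Every data set on the leaves satisfies
\[
 N(X,r)\le\min\{1/r,2^L\}\le2^{(1-s)L}r^{-s}\le Ar^{-s}\qquad(0<r\le1).
\]
For a dyadic interval $Q$ of length $|Q|$, take $\phi_Q(x):=16\dist(x,\R\setminus Q)/|Q|$. It vanishes outside $Q$ and is at least $1$ on at least $7/8$ of the leaves in $Q$.

Let $G(t):=(\nu-\mu_X)([0,t])$, so that $W_1(\mu_X,\nu)=\|G\|_1$. Let $G_l$ be obtained by averaging $G$ over each dyadic interval of length $2^{-l}$. If $Q$ has depth $l$ and halves $Q',Q''$, integration by parts gives
\[
 \Bigl|\int\phi_Q\,d(\nu-\mu_X)\Bigr|=\frac{16}{|Q|}\Bigl|\int_{Q'}G-\int_{Q''}G\Bigr|=16\,|G_{l+1}(t)-G_l(t)|\qquad\text{for a.e. }t\in Q.
\]
Let $D(t)\le L$ be the number of wrong intervals containing $t$. Then the square function $SG:=(\sum_{l=1}^L|G_{l+1}-G_l|^2)^{1/2}$ satisfies $SG\ge\kappa\sqrt D/(32n)$ almost everywhere. Burkholder's weak-type inequality for martingales \cite[Theorem~3.1]{burkholder} states that $\vol\{SG>u\}\le3\|G\|_1/u$ for all $u>0$. Hence
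\[
 \int_0^1D(t)\,dt=\int_0^L\vol\{D>u\}\,du\le\int_0^L\frac{96n\|G\|_1}{\kappa\sqrt u}\,du=\frac{192n\sqrt L}\kappa\,W_1(\mu_X,\nu).
\]
The left-hand side has expectation $\sum_l\beta_l\ge L/512$. Therefore $\E W_1(\mu_X,\nu)\gtrsim\kappa\sqrt L/n\gtrsim\Lambda^{3/2}/m$.
\end{proof}

\end{document}
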